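\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\Det}{\mathrm{Det}}

\begin{document}

\title{Total Representations and Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Selivanov asked whether every principal continuous total representation of a topological space is admissible. We prove that, over ZF+DC, a positive answer is equivalent to the Axiom of Determinacy, and that the equivalence holds level by level in the projective hierarchy. In particular, the answer in ZFC is negative. The same method shows that determinacy is equivalent to the inductive perfectness of all compact-covering maps between separable metrizable spaces. For $T_1$-spaces and for countably based spaces the answer is positive in ZFC. This leads to extensions of the theorems of Christensen and Hurewicz that describe the totally representable spaces without assuming a countable base.
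\end{abstract}

\maketitle

\section{Introduction}\label{in}

A {\em representation} of a topological space $X$ names the points of $X$ by elements of the Baire space $\cN=\omega^\omega$. It is {\em admissible} if it is continuous and every continuous partial map from $\cN$ to $X$ factors continuously through it. Admissibility, introduced in \cite{kw85} and extended in \cite{sch02}, is the standard criterion by which computable analysis (CA) selects the representations that fit a given topology.

The systematic study of {\em total} representations (TRs), in which every element of $\cN$ is a name, was started by V.~Selivanov \cite{s13}. Having an admissible TR is a completeness property: by a theorem of M.~de~Brecht \cite{br13}, a countably based space has one exactly when it is quasi-Polish. If only total maps are considered, the natural counterpart of admissibility is the following. A continuous TR of $X$ is {\em principal} if every continuous total map from $\cN$ to $X$ factors continuously through it. Selivanov showed that principal continuous TRs have the basic properties of admissible representations, and he asked whether they are always admissible \cite[Sections 7 and 8]{s13}. He also proposed to investigate the spaces with an admissible TR that have no countable base.

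Our main result is that Selivanov's question is a form of the Axiom of Determinacy (AD). {\em Over ZF+DC, all principal continuous TRs are admissible if and only if AD holds.} Thus there is a counterexample in ZFC. The equivalence is local: restricted to the spaces in level $\bP^1_n$ of the hierarchy of M.~Schr\"oder and Selivanov \cite{ss15}, the statement is equivalent to $\bP^1_n$-determinacy.

The proof also applies to an older problem of general topology, going back to E.~Michael \cite{mi81} and A.~V.~Ostrovsky: is every compact-covering map between separable metrizable spaces inductively perfect? G.~Debs and J.~Saint Raymond discovered that determinacy gives positive answers \cite{ds96}. They proved that the statement for Borel spaces is equivalent to $\forall x\,(\aleph_1^{L[x]}<\aleph_1)$ \cite{ds04}, and that the statement for coanalytic spaces is equivalent to analytic determinacy \cite{ds01}. We extend the latter equivalence to every projective level, and we show that the unrestricted statement is equivalent to AD. The implications from determinacy follow their idea. The new part is the converse, in which a winning strategy for a given game is extracted from the topological hypothesis.

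The dependence on set theory disappears under mild assumptions on the space. We prove in ZFC that principal continuous TRs of $T_1$-spaces and of countably based spaces are admissible, and we use this to address the second problem of \cite{s13}. A Hausdorff space has an admissible TR iff it has a countable network and a monotone $\cN$-indexed cofinal family of compact sets. For metrizable spaces this is Christensen's characterization of Polish spaces \cite{ch73}. For regular spaces with a coanalytic set of names, we find three spaces whose presence as closed subspaces is the only obstruction to an admissible TR. For metrizable spaces this is the theorem of Hurewicz, which was extended to countably based spaces in \cite{br18}.

Section \ref{prel} fixes notation and lists the known facts we use. In Section \ref{sel} we show that a selection principle implies determinacy. In Section \ref{princ} we translate this principle into TRs and prove the main result, Theorem \ref{main}. Section \ref{sep} treats $T_1$-spaces and countably based spaces. Sections \ref{haus} and \ref{hur} contain the two characterizations.

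\section{Spaces, Representations and Games}\label{prel}

Here we collect definitions and known results. Up to the end of Section \ref{princ} we work in ZF+DC, unless stated otherwise. The later sections are in ZFC.

We write $\cC=2^\omega$ for the Cantor space, $\mathbb{H}=[0,1]^\omega$ for the Hilbert cube, and $\omega^*$, $2^*$ for the sets of finite strings. The initial segment of $x$ of length $n$ is $x[n]$, the prefix relation is $\sqsubseteq$, and $s\cN$, $s\cC$ are the sets of infinite extensions of $s$. Sections of a set $F$ in a product are denoted $F_b$. Let $\cT=2^*\cup\cC$, with the topology generated by the sets $\{s\}$ and $\{t\in\cT\mid s\sqsubseteq t\}$ for $s\in 2^*$. This is a zero-dimensional compact metrizable space, so it embeds into $\cN$.

A {\em network} of $X$ is a family of sets such that each open set is a union of some of them. A {\em pseudobase} is a family $\mathcal{B}$ such that, whenever $x_n\to x\in U$ with $U$ open, some $B\in\mathcal{B}$ with $x\in B\subseteq U$ contains almost all $x_n$. Every pseudobase is a network.

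A continuous map $f:X\to Y$ is {\em compact-covering} if every compact subset of $Y$ is the image of a compact subset of $X$. It is {\em perfect} if it is closed and has compact fibers. For metrizable spaces this means that every sequence with convergent image has a convergent subsequence. It is {\em inductively perfect} if its restriction to some subspace is a perfect map onto $Y$.

All represented spaces are non-empty. Let $\delta$ be a continuous map from a subset of $\cN$ onto $X$. A {\em lifting} of $\varphi:D\to X$ is a continuous map $f:D\to dom(\delta)$ with $\varphi=\delta f$. So $\delta$ is admissible if every continuous $\varphi$ with $D\subseteq\cN$ has a lifting, and a total $\delta$ is principal if this holds for $D=\cN$. Both notions depend only on the convergent sequences of $X$. Since non-empty closed subsets of $\cN$ are retracts of $\cN$, a principal continuous TR lifts all continuous maps with closed domain. If $X$ has an admissible TR, then clearly every principal continuous TR of $X$ is admissible.

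By $O(Z)$ we denote the space of open subsets of $Z$ with the compact-open topology. It is generated by the sets $\{U\mid L\subseteq U\}$, where $L\subseteq Z$ is compact.

\begin{prop}\label{known}\hfill
\begin{enumerate}[\em(1)]
\item {\em\cite{br13}} A countably based space has an admissible TR iff it is quasi-Polish. In particular, Polish spaces have admissible TRs.
\item {\em\cite{sch02}} A space has an admissible representation iff it is $T_0$ and has a countable pseudobase.
\item {\em\cite[Section 7]{s13}} A space with a principal continuous TR is $T_0$.
\item {\em\cite[Sections 5 and 8]{s13}} Let $B_0=\emptyset,B_1,\ldots$ be a base of $Z$. Then $\pi(a)=\bigcup_nB_{a(n)}$ is an admissible TR of $O(Z)$. For every open $U\subseteq\cN\times Z$ there is a continuous $f:\cN\to\cN$ with $U_b=\pi f(b)$ for all $b$.
\end{enumerate}
\end{prop}

Throughout, $\Gamma$ is either one of the pointclasses $\bP^1_n$, $n\geq1$, or the class of all subsets of Polish spaces. As in \cite{ss15}, a space is {\em $\bP^1_n$-representable} if it has an admissible representation $\delta$ whose kernel
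$$E_\delta=\{(a,b)\mid a,b\in dom(\delta)\wedge\delta(a)=\delta(b)\}$$
is $\bP^1_n$. If $\Gamma$ is the class of all sets, every space counts as $\Gamma$-representable.

In the game with payoff $A$, players I and II alternately choose natural numbers, and I wins if the resulting play is in $A$. By $\Det(\Gamma)$ we mean that all games with payoff in $\Gamma$ are determined. For the class of all sets this is AD. As is well known, it suffices to consider games with moves $0,1$, and $\Det(\bP^1_1)$ is equivalent to the determinacy of analytic games.

\begin{prop}\label{games}\hfill
\begin{enumerate}[\em(1)]
\item {\em\cite{ma75}} Borel games are determined.
\item $\Det(\bP^1_n)$ implies that differences of two $\bP^1_n$-sets are determined.
\item {\em(Hurewicz, see \cite[21.18]{ke95})} If a $\bP^1_1$-subset $Y$ of a Polish space is not $\bP^0_2$, then there is a Cantor set $C$ such that $C\cap Y$ is countable and dense in $C$.
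\end{enumerate}
\end{prop}

Item (2) is a special case of the determinacy transfer theorems, due to Harrington and Martin for $n=1$ (see \cite{ha78} and \cite[Section 31]{ka03}) and found in \cite{msw20} for $n>1$. It is a projective statement, so its proof in ZFC yields it in ZF+DC. We use it only in Proposition \ref{detsel}.

\section{Selectors and Determinacy}\label{sel}

Here we relate determinacy to the passage from local to global selectors. A {\em selector} of a relation $R$ on a set $P$ is a function $f$ with $(x,f(x))\in R$ for all $x\in P$. We begin with the easier direction, which is an argument in the style of \cite{ds96}.

\begin{prop}\label{detsel}
Assume $\Det(\Gamma)$, and let $D\subseteq\cN$ and $R\subseteq D\times\cN$ be in $\Gamma$. If $R$ has a continuous selector on every compact subset of $D$, then it has a continuous selector on $D$.
\end{prop}

\begin{proof}
Say that $x\in\{0,1,*\}^\omega$ codes $a\in\cN$ if deleting all symbols $*$ from $x$ leaves $0^{a(0)}10^{a(1)}1\cdots$. Consider the game in which I plays $d\in\cN$ and II plays $x\in\{0,1,*\}^\omega$. Player II wins if $d\notin D$, or if $x$ codes some $a$ with $(d,a)\in R$. The payoff of I is a difference of two sets in $\Gamma$, so the game is determined. A winning strategy for II gives a continuous selector on $D$.

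Suppose that I has a winning strategy. It induces a continuous map $\sigma:\{0,1,*\}^\omega\to D$. Let $h$ be a continuous selector on the compact range of $\sigma$. We build $x$ in stages. At stage $k$, append symbols $*$ to the current string until $h\sigma(x')(k)$ has the same value $v$ for all infinite extensions $x'$ of the string. This happens by continuity. Then append $0^v1$. The resulting $x$ codes $h\sigma(x)$, so II defeats the strategy by playing $x$. This is a contradiction.
\end{proof}

For the converse we need a selection principle with a much stronger hypothesis and a weaker conclusion, since this is what the topological statements will provide.

\begin{defi}\label{rich}
Let $D\subseteq\cC$ and $R\subseteq D\times\cC$. The pair $(D,R)$ is {\em rich} if for every analytic $P\subseteq D$ the set $\{y\mid P\times\{y\}\subseteq R\}$ is dense in $\cC$. A {\em closed multi-selector} of $(D,R)$ is a set $W\subseteq R$ that is closed in $D\times\cC$ and has $W_x\neq\emptyset$ for all $x\in D$.
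\end{defi}

A closed multi-selector gives only a selector of Baire class one. We recover continuity by a topological form of Friedberg's jump inversion \cite{fr57} (cf.\ the limit inversion theorem in \cite{bra18}). Define $J:\cC\to\cC$ by
$$J(w)(i)=\limsup_j w(\langle i,j\rangle),$$
where $\langle\cdot,\cdot\rangle$ is the Cantor pairing function. The map $J$ is Borel, and $J^{-1}(x)$ is dense for every $x\in\cC$. Its $m$-th iterate is denoted $J^m$.

\begin{lem}\label{jump}
Let $m\geq1$ and let $\mathcal{A}\subseteq\bS^0_{m+1}(\cC)$ be countable. There is a continuous $g:\cC\to\cC$ such that $J^mg=id$ and $g^{-1}(A)$ is open for all $A\in\mathcal{A}$.
\end{lem}

\begin{proof}
First let $U_0,U_1,\ldots$ be open sets. We find a continuous $g_1$ such that $Jg_1=id$ and all $g_1^{-1}(U_i)$ are clopen. Fix an enumeration of $2^*$. Given $x\in\cC$, define strings $s_i$, starting with the empty string $s_0$. An {\em $i$-extension} is a proper extension $t$ of $s_i$ such that $t(\langle k,j\rangle)=x(k)$ whenever $k<i$ and $|s_i|\leq\langle k,j\rangle<|t|$. Let $s_{i+1}$ be the first $i$-extension $t$ with $t\cC\subseteq U_i$ if there is one, and the first $i$-extension otherwise. Put $g_1(x)=\bigcup_is_i$.

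Step $i$ depends only on $x[i]$, so $g_1$ is continuous. We have $g_1(x)(\langle k,j\rangle)=x(k)$ for almost all $j$, so $Jg_1(x)=x$. Every prefix of $g_1(x)$ longer than $s_i$ is an $i$-extension. Hence $g_1(x)\in U_i$ iff the first alternative occurs at step $i$, and this is a clopen condition.

The sets in $\mathcal{A}$ are built from countably many open sets. Taking these as the $U_i$, we get $g_1^{-1}(A)\in\bS^0_m(\cC)$ for all $A\in\mathcal{A}$. This settles the case $m=1$. For $m>1$, apply the induction hypothesis to the sets $g_1^{-1}(A)$ to obtain $g_2$, and put $g=g_1g_2$.
\end{proof}

The following is the main result of this section.

\begin{thm}\label{seldet}
If every rich pair of sets in $\Gamma$ has a closed multi-selector, then $\Det(\Gamma)$ holds.
\end{thm}

\begin{proof}
Let $A\subseteq\cC$ be in $\Gamma$, and suppose that I has no winning strategy in the game with moves $0,1$ and payoff $A$. We first show that II has a winning strategy under the following additional assumption:
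\begin{itemize}
\item[$(*)$] for every analytic $P\subseteq A$, player II has a winning strategy in the game with payoff $P$.
\end{itemize}

A strategy for II is a function from the strings of odd length to $\{0,1\}$, so we identify the set of these strategies with $\cC$. We code plays with pauses. Read $x\in\cC$ in blocks of two bits, a block $1b$ standing for the move $b$ and a block $0b$ for a pause. Let $\hat x$ be the resulting finite or infinite sequence of moves. For $w\in\cC$ put $p(w)=\widehat{J^3(w)}$, and define
\begin{align*}
D&=\{w\mid p(w)\text{ is infinite and belongs to }A\},\\
R&=\{(w,y)\in D\times\cC\mid p(w)\text{ does not follow the strategy }J(y)\}.
\end{align*}
Both sets are in $\Gamma$. If $P\subseteq D$ is analytic, then $p(P)$ is an analytic subset of $A$. By $(*)$ there is a strategy $\tau$ that is followed by no play in $p(P)$. Then $P\times\{y\}\subseteq R$ for all $y$ in the dense set $J^{-1}(\tau)$. So $(D,R)$ is rich.

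Let $F$ be the closure in $\cC^2$ of a closed multi-selector. Then $\emptyset\neq F_w\subseteq R_w$ for $w\in D$. Let $s(w)$ be the lexicographically least element of $F_w$, and $s(w)=0^\omega$ if $F_w=\emptyset$. Thus $s$ is a selector of $R$ on $D$. Each set $\{w\mid s(w)(k)=1\}$ is a finite Boolean combination of the closed sets $\{w\mid F_w\cap v\cC\neq\emptyset\}$, $v\in2^*$. Hence the sets $\{w\mid Js(w)(i)=1\}$ are $\bP^0_3$, and both they and their complements are $\bS^0_4$.

By Lemma \ref{jump} there is a continuous $g$ with $J^3g=id$ such that $f=Jsg$ is continuous on the whole of $\cC$. If $\hat x\in A$, then $g(x)\in D$ and $(g(x),sg(x))\in R$. Therefore
\begin{equation}\label{avoid}
\text{if $\hat x\in A$, then $\hat x$ does not follow the strategy $f(x)$.}
\end{equation}

Now II plays as follows, keeping a finite code $u$ of the current position. When I plays $b$, she appends $1b$ to $u$. When it is her turn at a position $q$, she appends pauses $00$ to $u$ until $f(x)(q)$ has the same value $b$ for all $x\in u\cC$. She then plays $b$ and appends $1b$. The codes converge to some $x\in\cC$. The play is $\hat x$, and it follows $f(x)$. By (\ref{avoid}) it is not in $A$, so this strategy is winning.

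It remains to remove $(*)$. Suppose first that $A$ is $\bP^1_1$. By the Luzin separation theorem, every analytic $P\subseteq A$ is contained in a Borel set $B\subseteq A$. Player I has no winning strategy for $B$, so II has one by Borel determinacy. Thus $(*)$ holds. Since $\bP^1_1\subseteq\Gamma$, we have proved $\Det(\bP^1_1)$. So analytic games are determined, and this gives $(*)$ for every $A$ for which I has no winning strategy.
\end{proof}

\section{Principal Continuous Total Representations}\label{princ}

Here we associate a space with a principal continuous TR to each rich pair, and we deduce the main result.

Fix a rich pair $(D,R)$. Let $M=\cT\sqcup\cC^2$, a zero-dimensional compact metrizable space. We regard $D\subseteq\cC\subseteq\cT$ and $R\subseteq\cC^2$ as subsets of $M$. The {\em defect} of a closed set $K\subseteq M$ is
$$\mathrm{def}(K)=\{x\in\cC\mid x\in K\wedge\forall y\in\cC\,((x,y)\notin K)\}.$$
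Call $K$ {\em full} if its defect is empty. Richness allows us to repair all defects inside $D$ at once, using only points of $R$.

\begin{lem}\label{fill}
Let $F\subseteq\cN\times M$ be closed, with $\mathrm{def}(F_b)\subseteq D$ for all $b$. Then there is a closed set $F'$ such that $F\subseteq F'\subseteq F\cup(\cN\times R)$ and all $F'_b$ are full.
\end{lem}

\begin{proof}
The set $H=\{(b,x)\in\cN\times\cC\mid\exists y\,((b,x,y)\in F)\}$ is closed because $\cC$ is compact. Put
$$\Delta=(F\cap(\cN\times\cC))\setminus H=\{(b,x)\mid x\in\mathrm{def}(F_b)\}.$$
The projection $P$ of $\Delta$ to $\cC$ is an analytic subset of $D$. Hence the set $E=\{y\mid P\times\{y\}\subseteq R\}$ is dense. If $H=\emptyset$, add $\Delta\times\{z\}$ to $F$ for any one $z\in E$. Assume now that $H\neq\emptyset$.

A {\em cell of level $n$} is a set $u\cN\times v\cC$ with $|u|=|v|=n$. The complement of $H$ is partitioned into the maximal cells disjoint from $H$. Let $V$ be such a cell, of level $n>0$. The cell of level $n-1$ containing $V$ meets $H$. Choose $(b_V,x_V,y_V)\in F$ with $(b_V,x_V)$ in this larger cell, and choose $z_V\in E$ with $z_V[n]=y_V[n]$. Put
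$$F'=F\cup\bigcup_V\,(\Delta\cap V)\times\{z_V\}.$$
The new points lie in $\cN\times R$, and no section of $F'$ has a defect.

To see that $F'$ is closed, let new points $(b_k,x_k,z_{V_k})$, where $(b_k,x_k)\in\Delta\cap V_k$, converge to $(b,x,y)$. If $(b,x)\notin H$, then $V_k$ is eventually a fixed cell $V$, and the limit lies in the closed set $(\Delta\cap V)\times\{z_V\}$. If $(b,x)\in H$, then each cell containing $(b,x)$ meets $H$ and contains almost all $(b_k,x_k)$. So the levels of the $V_k$ tend to infinity. Then the points $(b_{V_k},x_{V_k},y_{V_k})$ of $F$ also converge to $(b,x,y)$, which is therefore in $F$.
\end{proof}

Let $Z=M\setminus(D\cup R)$, and consider the following subspace of $O(Z)$:
$$X=\{Z\setminus K\mid K\subseteq M\text{ is closed and full}\}.$$
A name of a point will describe a full set $K$, while the point itself records only $K\cap Z$.

\begin{prop}\label{space}\hfill
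\begin{enumerate}[\em(1)]
\item If $D$ and $R$ are in $\Gamma$, then $X$ is $\Gamma$-representable.
\item $X$ has a principal continuous TR $\gamma$.
\item If $\gamma$ is admissible, then $(D,R)$ has a closed multi-selector.
\end{enumerate}
\end{prop}

\begin{proof}
Enumerate the clopen subsets of $M$ as $B_0=\emptyset,B_1,\ldots$, and put
$$K(a)=M\setminus\bigcup_nB_{a(n)},\qquad\pi(a)=Z\setminus K(a).$$
The set $\{(a,m)\mid m\in K(a)\}$ is closed. By Proposition \ref{known}(4), $\pi$ is an admissible TR of $O(Z)$. We first check that, for closed $K\subseteq M$,
\begin{equation}\label{member}
Z\setminus K\in X\quad\text{iff}\quad\mathrm{def}(K)\subseteq D.
\end{equation}
The implication from right to left follows from Lemma \ref{fill} applied to $\cN\times K$. Conversely, let $K\cap Z=K'\cap Z$ with $K'$ full, and let $x\in(K\cap\cC)\setminus D$. Then $x\in Z$, so $x\in K'$ and $(x,y)\in K'$ for some $y$. Since $x\notin D$, we have $(x,y)\in Z$. Hence $(x,y)\in K$ and $x\notin\mathrm{def}(K)$.

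(1) The restriction of $\pi$ to $\pi^{-1}(X)$ is an admissible representation of $X$. By (\ref{member}), its kernel consists of the pairs $(a,b)$ such that the defects of $K(a)$ and $K(b)$ are contained in $D$ and the symmetric difference of $K(a)$ and $K(b)$ is contained in $D\cup R$. This set is in $\Gamma$, because $\Gamma$ is closed under universal quantification over Polish spaces.

(2) Let $G=\{a\mid K(a)\text{ is full}\}$. We have $a\in G$ iff for all $s\in2^*$,
$$K(a)\cap(s\cC\times\cC)=\emptyset\quad\text{implies}\quad K(a)\cap s\cC=\emptyset.$$
By compactness both conditions are open in $a$. So $G$ is $\bP^0_2$, hence Polish, and it has an admissible TR $\rho$. Then $\gamma=\pi\rho$ is a continuous TR of $X$.

Let $\nu:\cN\to X$ be continuous, and write $\nu=\pi f$ with $f$ continuous. By (\ref{member}), Lemma \ref{fill} applies to $F=\{(b,m)\mid m\in K(f(b))\}$ and gives a set $F'$. By Proposition \ref{known}(4) for the space $M$, there is a continuous $f'$ with $F'_b=K(f'(b))$ for all $b$. Since $R\cap Z=\emptyset$, we have $\pi f'=\pi f$. The range of $f'$ lies in $G$, so $f'=\rho h$ for a continuous $h$. Thus $\nu=\gamma h$.

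(3) Define $\varphi(t)=Z\setminus\{t\}$ on the subspace $2^*\cup D$ of $\cT$. For $t\in2^*$ the set $\{t\}$ is full, and for $t\in D$ we have $\varphi(t)=Z\setminus\emptyset$. So $\varphi$ takes values in $X$. It is continuous because, for compact $L\subseteq Z$, we have $L\subseteq\varphi(t)$ iff $t\notin L$. If $\gamma$ is admissible, then $\varphi=\pi g$ for a continuous $g:2^*\cup D\to G$. The set
$$W=\{(x,y)\in D\times\cC\mid(x,y)\in K(g(x))\}$$
is closed in $D\times\cC$.

Let $x\in D$. Since $K(g(x))\cap Z=\emptyset$, we have $W_x\subseteq R_x$. Every finite string belongs to $Z$, so $x[n]\in K(g(x[n]))$ for all $n$. Passing to the limit gives $x\in K(g(x))$. As this set is full, $W_x\neq\emptyset$.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{main}
Let $\Gamma$ be $\bP^1_n$ for some $n\geq1$, or the class of all sets. Over ZF+DC the following statements are equivalent:
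\begin{enumerate}[\em(1)]
\item $\Det(\Gamma)$.
\item Every principal continuous TR of a $\Gamma$-representable space is admissible.
\item Every compact-covering map between $\Gamma$-subsets of $\mathbb{H}$ is inductively perfect.
\item Every rich pair of sets in $\Gamma$ has a closed multi-selector.
\end{enumerate}
In particular, AD holds iff all principal continuous TRs are admissible, iff all compact-covering maps between separable metrizable spaces are inductively perfect.
\end{thm}

\begin{proof}
$1\to2$. Let $\gamma$ be a principal continuous TR of $X$, and let $\varphi:D\to X$ be continuous, where $D\subseteq\cN$. The relation $R=\{(d,a)\in D\times\cN\mid\varphi(d)=\gamma(a)\}$ has a continuous selector on every compact subset of $D$. If $\Gamma$ is the class of all sets, Proposition \ref{detsel} gives a lifting of $\varphi$.

If $\Gamma=\bP^1_n$, take for $\varphi$ an admissible representation $\delta$ with $E_\delta\in\Gamma$, and write $\gamma=\delta g$ with $g$ continuous. Then $D=\{d\mid(d,d)\in E_\delta\}$ and $R=\{(d,a)\mid(d,g(a))\in E_\delta\}$ are in $\Gamma$. By Proposition \ref{detsel}, $\delta$ factors continuously through $\gamma$. Hence $\gamma$ is admissible.

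$1\to3$. Let $f:X\to Y$ be compact-covering, where $X,Y\subseteq\mathbb{H}$ are in $\Gamma$. Fix a continuous surjection $e:\cC\to\mathbb{H}$, and a continuous surjection $a\mapsto L_a$ from $\cN$ onto the space of non-empty compact subsets of $\mathbb{H}$ with the Hausdorff metric. Put $D=e^{-1}(Y)$ and
$$R=\{(d,a)\mid L_a\subseteq X\wedge e(d)\in f(L_a)\}.$$
Given the first conjunct, the second one says that $L_a\times\{e(d)\}$ meets the closure of the graph of $f$ in $\mathbb{H}^2$. This is a closed condition, so $R$ is in $\Gamma$. On every compact subset of $D$ there is a constant selector of $R$. By Proposition \ref{detsel} there is a continuous selector $h$ on $D$. Let
$$X'=\{x\in X\mid\exists d\in D\,(x\in L_{h(d)}\wedge f(x)=e(d))\}.$$
Then $f(X')=Y$. Let $x_k\in X'$ have witnesses $d_k$, and let $f(x_k)\to y\in Y$. Along a subsequence, $d_k\to d\in\cC$ and $x_k\to x\in\mathbb{H}$. Then $e(d)=y$, so $d\in D$. Hence $x\in L_{h(d)}\subseteq X$ and $f(x)=y$, that is, $x\in X'$. So $f|X'$ is perfect.

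$2\to4$. This is Proposition \ref{space}.

$3\to4$. For a rich pair $(D,R)$, the projection $R\to D$ is compact-covering. Let its restriction to $W\subseteq R$ be perfect and onto. A sequence in $W$ that converges in $D\times\cC$ has a subsequence converging in $W$. So $W$ is a closed multi-selector.

$4\to1$. This is Theorem \ref{seldet}.
\end{proof}

Since the Axiom of Choice refutes AD, the theorem answers Selivanov's question in ZFC. For this consequence there is also a direct argument.

\begin{cor}[ZFC]\label{zfc}
There is a sequential space that has a principal continuous TR and no admissible TR.
\end{cor}

\begin{proof}
Let $D\subseteq\cC$ be a Bernstein set. It has the cardinality of the continuum, and its analytic subsets are countable. List the closed subsets of $\cC^2$ as $F^x$, $x\in D$. Choose $r(x)\in\cC$ so that $(x,r(x))\in F^x$ whenever this is possible. Put $R=\{(x,y)\in D\times\cC\mid y\neq r(x)\}$. The pair $(D,R)$ is rich. A closed multi-selector would be of the form $F^x\cap(D\times\cC)$ and would contain $(x,r(x))$, so there is none. The sequentialization of the space in Proposition \ref{space} is as required.
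\end{proof}

\begin{rems}\hfill
\begin{enumerate}[1.]
\item By Theorem \ref{main}, Projective Determinacy is equivalent to a positive answer for all spaces in the projective hierarchy of \cite{ss15}. If $V=L$, there is a $\bP^1_1$-representable counterexample.
\item For spaces that have an admissible representation with Borel kernel, the game used for $1\to2$ is Borel. So for these spaces the answer is positive without additional axioms.
\end{enumerate}
\end{rems}

\section{Separation Axioms}\label{sep}

Here we show that a counterexample can be neither $T_1$ nor countably based. In these two cases it even suffices to test liftings on countable compact sets. The claim in the proof adapts the diagonal argument behind Michael's tri-quotient maps \cite{mi77}.

\begin{thm}\label{t1}
Let $X$ be a $T_1$-space or a countably based $T_0$-space, and let $\gamma$ be a continuous TR of $X$. If every continuous map from a countable compact subset of $\cN$ to $X$ has a lifting, then $\gamma$ is admissible.
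\end{thm}

\begin{proof}
Let $D\subseteq\cN$ and let $\varphi:D\to X$ be continuous. Call a pair $(s,t)$ of strings {\em good} if, for every countable compact $K\subseteq D\cap s\cN$, the map $\varphi|K$ has a lifting with values in $t\cN$. The pair of empty strings is good. Taking singletons for $K$, we see that $\varphi(D\cap s\cN)\subseteq\gamma(t\cN)$ for every good pair.

{\em Claim.} If $(s,t)$ is good and $d\in D\cap s\cN$, then there is $a\in t\cN$ such that $\gamma(a)=\varphi(d)$ and, for every $k$, some pair $(d[n],a[k])$ is good.

Enumerate $\omega^*$ as $v_0,v_1,\ldots$, and let $I$ be the set of $i$ such that no pair $(d[n],v_i)$ is good. For $n\geq|s|$ and $i\in I$ with $i\leq n$, choose a countable compact set $K_{n,i}\subseteq D\cap d[n]\cN$ on which $\varphi$ has no lifting into $v_i\cN$. The set $K=\{d\}\cup\bigcup_{n,i}K_{n,i}$ is countable and compact. So $\varphi|K$ has a lifting $h$ into $t\cN$. Put $a=h(d)$. If $a[k]=v_i$ with $i\in I$, then by continuity $h(K_{n,i})\subseteq v_i\cN$ for large $n$, contrary to the choice of $K_{n,i}$. This proves the claim.

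Let $U_0,U_1,\ldots$ be a base of $X$ if $X$ is countably based, and let all $U_i$ be empty otherwise. For $d\in D$ we define good pairs $(s_k,t_k)$ with $s_k\sqsubseteq d$, starting with the empty strings. Let $(s_{k+1},t_{k+1})$ be the first good pair, in a fixed enumeration, such that
\begin{itemize}
\item $s_{k+1}\sqsubseteq d$, and $t_{k+1}$ properly extends $t_k$;
\item $\gamma(t_{k+1}\cN)\subseteq U_i$ for every $i\leq k$ with $\varphi(D\cap d[k]\cN)\subseteq U_i$.
\end{itemize}
Such a pair exists by the claim and the continuity of $\gamma$. It is determined by a finite part of $d$, so $f(d)=\bigcup_kt_k$ defines a continuous map $f:D\to\cN$.

We have $\varphi(d)\in\gamma(t_k\cN)$ for all $k$. Hence every neighborhood of $\gamma f(d)$ contains $\varphi(d)$. If $X$ is $T_1$, the two points are equal. If $X$ is countably based, the second condition and the continuity of $\varphi$ show that every neighborhood of $\varphi(d)$ also contains $\gamma f(d)$. So the points are equal by the $T_0$-axiom.
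\end{proof}

Together with Proposition \ref{known}(1,3), this strengthens de Brecht's theorem.

\begin{cor}\label{qp}
Every principal continuous TR of a $T_1$-space or of a countably based space is admissible. A countably based space has a principal continuous TR iff it is quasi-Polish.
\end{cor}

\section{Total Representations of Hausdorff Spaces}\label{haus}

Here we describe the Hausdorff spaces with an admissible TR in terms of their compact sets. A {\em fundamental compact resolution} of $X$ is a family $\{K_a\}_{a\in\cN}$ of compact sets such that $K_a\subseteq K_b$ whenever $a\leq b$ pointwise, and every compact subset of $X$ is contained in some $K_a$.

Recall that a Hausdorff space with a countable network has a coarser countably based Hausdorff topology \cite[Section 3.1]{en89}. In particular, its compact subsets are metrizable.

\begin{thm}\label{chris}
For a Hausdorff space $X$ the following are equivalent:
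\begin{enumerate}[\em(1)]
\item $X$ has an admissible TR.
\item $X$ is the image of a Polish space under a compact-covering map.
\item $X$ has a countable network and a fundamental compact resolution.
\end{enumerate}
\end{thm}

\begin{proof}
$1\to2$. Let $\gamma$ be an admissible TR. The sets $\gamma(s\cN)$ form a network, so each non-empty compact $K\subseteq X$ is the range of a continuous map on $\cC$. The range of a lifting of this map is a compact set with image $K$.

$2\to3$. In a complete metric space with a dense sequence $\{p_i\}$, the sets
$$K_a=\{p\mid\forall n\,\exists i\leq a(n)\,(dist(p,p_i)\leq2^{-n})\}$$
form a fundamental compact resolution. Both properties in (3) pass to compact-covering images.

$3\to1$. We use a construction familiar from the theory of $K$-analytic spaces (cf.\ \cite{ca87}). Consider the following subspace of $\cN\times X$:
$$G=\{(a,x)\mid\forall n\,\exists b\,(b[n]=a[n]\wedge x\in K_b)\}.$$
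We claim that every sequence $(a_n,x_n)$ in $G$ with $a_n\to a\in\cN$ has a subsequence converging in $G$. Choose $b_n$ with $b_n[n]=a_n[n]$ and $x_n\in K_{b_n}$. Since $b_n\to a$, the pointwise maximum $c_m$ of $\{b_n\mid n\geq m\}$ exists, and $c_m\to a$. For $n\geq m$, the point $x_n$ lies in the compact metrizable set $K_{c_m}$. So a subsequence of $\{x_n\}$ converges to some $x\in\bigcap_mK_{c_m}$, and then $(a,x)\in G$.

Let $X'$ be $X$ with a coarser countably based Hausdorff topology, and let $G'$ be the set $G$ as a subspace of $\cN\times X'$. If a sequence converges in $G'$, then by the claim each of its subsequences has a further subsequence converging in $G$, necessarily to the same limit. So the identity $G'\to G$ is continuous, and $G=G'$ is countably based.

The claim now shows that the projection of $G$ to $\cN$ is a perfect map onto a closed set. Regularity and \v{C}ech-completeness are inverse invariants of perfect maps, for Hausdorff and Tychonoff spaces respectively \cite[Sections 3.7 and 3.9]{en89}. Hence $G$ is metrizable and then Polish.

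Let $\gamma$ be an admissible TR of $G$ followed by the projection to $X$. It is a continuous TR of $X$. If $K\subseteq\cN$ is compact and $\varphi:K\to X$ is continuous, choose $a$ with $\varphi(K)\subseteq K_a$. Then $d\mapsto(a,\varphi(d))$ maps $K$ continuously into $G$, and a lifting of this map is a lifting of $\varphi$. By Theorem \ref{t1}, $\gamma$ is admissible.
\end{proof}

As an example, let $Y$ be separable metrizable, and let $C(Y)$ be the space of continuous real functions on $Y$ with the compact-open topology. It has a countable network \cite{mi66}, and it has a fundamental compact resolution iff $Y$ is $\sigma$-compact \cite{gk16}. Hence we obtain:

\begin{cor}
For separable metrizable $Y$, the space $C(Y)$ has an admissible TR iff $Y$ is $\sigma$-compact.
\end{cor}

\section{Forbidden Subspaces}\label{hur}

A coanalytic metrizable space fails to be Polish only by containing a closed copy of the rationals. Here we show that, without a countable base, two more test spaces suffice.

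Let $\mathbb{Q}\subseteq\cC$ be the set of eventually zero sequences, which is homeomorphic to the rationals. Let $\mathbb{M}$ be the set $\cT$ with the following finer topology: $U$ is open if $U\cap\cC$ is open in $\cC$ and $U$ is a $\cT$-neighborhood of each point of $U\cap\mathbb{Q}$. Let $\mathbb{L}$ be the countable space obtained from $\mathbb{M}$ by collapsing $\cC$ to a point $\infty$.

Both spaces are Hausdorff, and $\cC$ keeps its usual topology in $\mathbb{M}$. Let distinct strings $s_n$ converge to $c$ in $\cT$. If $c\in\mathbb{Q}$, they converge to $c$ in $\mathbb{M}$ and to $\infty$ in $\mathbb{L}$. If $c\notin\mathbb{Q}$, they form a closed discrete set in both spaces. A {\em sequential homeomorphism} is a bijection that preserves limits of sequences in both directions.

\begin{thm}\label{three}
Let $X$ be a regular $T_1$-space that has an admissible representation with a $\bP^1_1$ domain. Then $X$ has an admissible TR iff no closed subspace of $X$ is sequentially homeomorphic to $\mathbb{Q}$, $\mathbb{L}$ or $\mathbb{M}$.
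\end{thm}

We need two lemmas.

\begin{lem}\label{ext}
Let $\delta$ be an admissible representation of $X$, let $Y$ be a dense subset of a zero-dimensional Polish space $T$, and let $\varphi:Y\to X$ be continuous. Suppose that each point of $T\setminus Y$ is the limit of a sequence in $Y$ whose image diverges. If $dom(\delta)$ is $\bP^1_1$, then so is $Y$. If $\delta$ is total, then $Y$ is $\bP^0_2$.
\end{lem}

\begin{proof}
Extend a lifting of $\varphi$ to a continuous map $f$ from a $\bP^0_2$-subset of $T$ to $\cN$ \cite[3.8]{ke95}. If $f(u)\in dom(\delta)$, then $\varphi(y_n)\to\delta f(u)$ for every sequence $y_n\to u$ in $Y$, so $u\in Y$. Thus $Y=f^{-1}(dom(\delta))$.
\end{proof}

\begin{lem}\label{shrink}
Let $C$ be a Cantor set with a countable dense subset $Q$ and a dense $\bP^0_2$-subset $G$. Let $\ell:C\to\mathbb{H}$ be continuous and not constant on any non-empty open set. Then there is a Cantor set $C'\subseteq Q\cup G$ such that $Q\cap C'$ is dense in $C'$ and $\ell|C'$ is injective.
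\end{lem}

\begin{proof}
Write $G=\bigcap_nO_n$ with $O_n$ open and decreasing. For $s\in2^*$ we choose clopen sets $V_s$, with diameters tending to $0$ as $|s|\to\infty$, and points $q_s\in V_s\cap Q$. Given $V_s$ and $q_s$, put $q_{s0}=q_s$ and pick $q_{s1}\in V_s\cap O_{|s|}\cap Q$ with $\ell(q_{s1})\neq\ell(q_s)$. Take small clopen neighborhoods $V_{s0}\subseteq V_s$ and $V_{s1}\subseteq V_s\cap O_{|s|}$ of these points with disjoint $\ell$-images. Let $C'=\bigcap_n\bigcup_{|s|=n}V_s$. An eventually zero branch gives one of the points $q_s$, and any other branch gives a point of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Having an admissible TR is invariant under sequential homeomorphisms. It passes to non-empty closed subspaces: restrict the TR and compose it with a retraction of $\cN$. Apply Lemma \ref{ext} to the identity on $\mathbb{Q}\subseteq\cC$, and to the natural maps from $2^*\cup\mathbb{Q}\subseteq\cT$ to $\mathbb{L}$ and $\mathbb{M}$. Since $\mathbb{Q}$ is not $\bP^0_2$, none of the three spaces has an admissible TR. This proves one direction. Assume from now on that $X$ has no admissible TR.

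{\em Step 1: coding convergence.} By Proposition \ref{known}(2) and regularity, $X$ has a countable pseudobase of closed sets. A regular space with a countable network is perfectly normal, so these sets are zero sets of continuous functions into $[0,1]$. The functions define a continuous injection of $X$ into $\mathbb{H}$. We therefore regard $X$ as a subset of $\mathbb{H}$ with a finer topology. There are then closed sets $F_i\subseteq\mathbb{H}$, $i\in\omega$, whose traces $B_i=X\cap F_i$ form a pseudobase. Adding countably many sets, we may assume that the $F_i$ include finite covers of $\mathbb{H}$ of arbitrarily small mesh.

Define $e:X\to\cC$ by $e(x)(i)=1$ iff $x\in F_i$, and let $S$ be the closure of $e(X)$. By the choice of the covers, $e$ is injective and $e^{-1}$ is uniformly continuous as a map into $\mathbb{H}$. So $e^{-1}$ extends to a continuous map $\ell:S\to\mathbb{H}$. Note that $u(i)=1$ implies $\ell(u)\in F_i$. Let $\Lambda$ be the set of $u\in S$ such that $\ell(u)\in X$ and every neighborhood of $\ell(u)$ in $X$ contains some $B_i$ with $u(i)=1$. Then $\ell:\Lambda\to X$ is continuous. Moreover,
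\begin{equation}\label{conv}
\text{if $e(x_n)\to u$, then $\{x_n\}$ converges in $X$ iff $u\in\Lambda$.}
\end{equation}
Indeed, the only possible limit is $\ell(u)$, and $u(i)=1$ holds iff almost all $x_n$ are in $B_i$. So (\ref{conv}) follows from the definition of a pseudobase.

Every compact $K\subseteq X$ is metrizable, so by (\ref{conv}) the closure of $e(K)$ is contained in $\Lambda$. Its image under $\ell$ is $K$. Thus $\ell:\Lambda\to X$ is compact-covering, and by Theorem \ref{chris} the set $\Lambda$ is not $\bP^0_2$. By (\ref{conv}) and Lemma \ref{ext}, it is $\bP^1_1$. Call a Cantor set $C\subseteq S$ {\em critical} if $C\cap\Lambda$ is countable and dense in $C$. Critical sets exist by Proposition \ref{games}(3).

{\em Step 2: finding $\mathbb{L}$ or $\mathbb{M}$.} Suppose that $C$ is critical, that $\ell$ maps $C$ continuously into $X$, and that $\ell|C$ is constant or injective. We show that $X$ has a closed subspace sequentially homeomorphic to $\mathbb{L}$ or to $\mathbb{M}$, respectively.

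Put $K=\ell(C)$. Since $\cC$ is countable dense homogeneous, there is a homeomorphism $h:\cC\to C$ with $h(\mathbb{Q})=C\cap\Lambda$. For finite $E\subseteq X$, the closure of $e(K\cup E)$ lies in $\Lambda$. Hence the closure of $e(X\setminus(K\cup E))$ contains $C\setminus\Lambda$, and so it contains $C$. We can therefore choose distinct points $z_s\in X\setminus K$, $s\in2^*$, such that $e(z_s)$ and $h(s0^\omega)$ agree in the first $|s|$ coordinates.

If distinct strings $s_n$ converge to $c$ in $\cT$, then $e(z_{s_n})\to h(c)$. So $z_{s_n}\to\ell h(c)\in K$ in $\mathbb{H}$. It follows that $K\cup\{z_s\mid s\in2^*\}$ is compact in $\mathbb{H}$ and closed in $X$. By (\ref{conv}), the sequence $\{z_{s_n}\}$ converges in $X$ iff $c\in\mathbb{Q}$. Every sequence in $\cT$ has a subsequence that is constant, or lies in $\cC$, or consists of distinct strings and converges in $\cT$. Hence $s\mapsto z_s$, $c\mapsto\ell h(c)$ induces the required sequential homeomorphism.

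{\em Step 3: the case distinction.} Let $C$ be critical. If $\ell$ is constant on a non-empty clopen subset of $C$, then this subset is critical, the constant value is in $X$, and Step 2 applies.

Otherwise, let $G$ be the set of points of $C$ that are not on the boundary, relative to $C$, of any of the closed sets $C\cap\ell^{-1}(F_i)$. This is a dense $\bP^0_2$-subset of $C$. Lemma \ref{shrink} gives a critical set $C'\subseteq(C\cap\Lambda)\cup G$ on which $\ell$ is injective. Let $Y=\{c\in C'\mid\ell(c)\in X\}$, so that $C'\cap\Lambda\subseteq Y$.

We check that $\ell:Y\to X$ is continuous. Let $V$ be a closed neighborhood of $\ell(c)$ in $X$, where $c\in Y$. If $c\in G$, choose $i$ with $\ell(c)\in B_i\subseteq V$. Then $C\cap\ell^{-1}(F_i)$ is a neighborhood of $c$ in $C$, and its points in $Y$ are mapped into $V$. If $c\in\Lambda$, choose an open $O\subseteq C'$ containing $c$ with $\ell(O\cap\Lambda)\subseteq V$. Each point of $(O\cap Y)\setminus\Lambda$ is in $G$ and is a limit of points of $O\cap\Lambda$. By the first case it is also mapped into $V$.

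Thus $\ell$ is a homeomorphism of $Y$ onto the closed subspace $X\cap\ell(C')$ of $X$. A sequence in $Y$ that converges to a point of $C'\setminus Y$ has a divergent image in $X$, so $Y$ is $\bP^1_1$ by Lemma \ref{ext}. If $Y$ is not $\bP^0_2$, then by Proposition \ref{games}(3) it contains a closed copy of $\mathbb{Q}$, and so does $X$. If $Y$ is $\bP^0_2$, then Lemma \ref{shrink} gives a critical set inside $Y$, and Step 2 applies to it.
\end{proof}

\begin{rems}\hfill
\begin{enumerate}[1.]
\item The three test spaces are quotients of metrizable spaces, hence sequential. So Theorem \ref{three} holds for the sequentialization of $X$ with ordinary homeomorphisms. This is the relevant form for the function spaces of CA, which need not be regular themselves.
\item Coanalyticity was used only through the Hurewicz theorem. Under Projective Determinacy that theorem holds for all projective sets, and then the proof works for all projective domains.
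\end{enumerate}
\end{rems}

\section{Conclusion}\label{con}

For $T_1$-spaces and countably based spaces, admissibility of a TR can be defined without any mention of partial maps. For Hausdorff spaces, the existence of an admissible TR is a completeness property governed by the compact sets, just as for metrizable spaces. For arbitrary spaces, the possibility of dispensing with partial maps is exactly the Axiom of Determinacy. We do not know whether regularity can be removed from Theorem \ref{three} by allowing $\bP^0_2$-subspaces and a longer finite list of test spaces, as in the countably based case \cite{br18}.

\end{document}
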